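\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[centering]{geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\leg}[1]{\Bigl(\frac{#1}{p}\Bigr)}

\title{A sharp lower bound for the index on magnetized toroidal orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Dirac index in each sector of a magnetized orbifold $T^{2n}/\Z_N$ is either zero or at least $d/N^2$ in absolute value, where $d$ is the absolute value of the index on the covering torus. This holds for every dimension, order, lattice, invariant $U(1)$ flux and choice of Scherk-Schwarz phases. In particular, three generations require $d\le 3N^2$. Coxeter orbifolds built from the $A_{N-1}$ lattice show that the constant $N^2$ is optimal for every $N$. We also list all values of $d$ that give three generations on $T^4/\Z_5$ and $T^6/\Z_7$, and we show that a dimension-independent gap exists for every finite orbifold group.
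\end{abstract}

\tableofcontents

\section{Introduction}

In compactifications with magnetic flux, the number of fermion generations is an index. On a torus $T^{2n}$ with $U(1)$ flux $F$, the Atiyah-Singer theorem \cite{AS} gives
\begin{align}
 d=\left|\frac{1}{n!}\int_{T^{2n}}\Bigl(\frac{F}{2\pi}\Bigr)^n\right|
\end{align}
chiral zero modes, so three generations mean $d=3$. On an orbifold $T^{2n}/\Z_N$, these modes are shared among the $N$ eigenvalues of the twist $h$. Three generations can then come from a larger flux, and a classification of models needs to know how much larger it can be.

On $T^2/\Z_N$, the zero modes have been counted completely and the three-generation models have been classified \cite{STT,Abe}. In higher dimensions, wave functions have been used to treat particular orbifolds $T^4/\Z_N$ and $T^6/\Z_N$ \cite{K4,K6}, more recently with general chirality \cite{JKNT}. Aoki and Takeuchi \cite{AT} removed the need for wave functions. They wrote the index of the sector $h=e^{2\pi ic/N}$ as
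\begin{align}
 \ind(c)=\frac1N\sum_{l=0}^{N-1}e^{-2\pi icl/N}L(h^l),\qquad L(h)=\tr(\bar\gamma h),
 \label{eq:FT}
\end{align}
and obtained the Lefschetz numbers $L(h^l)$ from the fixed point theorem \cite{ASS}. They carried this out for $T^2/\Z_N$, for $T^4/\Z_{2,3,5}$ and for Coxeter orbifolds of the $D_4$ lattice, and they proposed bounds on the generation number as an application.

Equation \eqref{eq:FT} computes the index of any given model, but it does not by itself control all models together. The number of fixed points can grow exponentially with $n$, and the contribution of a fixed torus grows with the flux. The terms with $l\neq0$ can therefore be comparable to the bulk term $d/N$, and they can even cancel it exactly.

We show that an almost complete cancellation is impossible. For every magnetized orbifold $T^{2n}/\Z_N$ and every $c$,
\begin{align}
 \boxed{\ \ind(c)=0\qquad\text{or}\qquad|\ind(c)|\ \ge\ \frac{d}{N^2}.\ }
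 \label{eq:main}
\end{align}
The twist may have fixed tori or include a translation, and it need not be a modular transformation. No supersymmetry is assumed. For every $N$ we construct a model with $|\ind(c)|=d/N^2\neq0$. For squarefree $N$ this can be done with any prescribed number of generations, so the resulting bound $d\le3N^2$ for three generations is attained.

The proof uses the action of $h$ on magnetic translations, which is an instance of the Weil representation of a finite Abelian group. The modulus of its character is due to Howe and Isaacs \cite{Howe,Isaacs} (see also \cite{Prasad}), and closed formulas for groups of odd order are given in \cite{Ladisch}. These results concern one trace at a time, whereas \eqref{eq:main} depends on relations among the traces of all powers of $h$. Two special situations are classical. The eigenvalue multiplicities of coprime, fixed-point-free actions go back to Hall and Higman \cite{HH}, and we adapt the standard counting argument for them \cite[V.17.13]{Huppert}. When $N=p$ is prime and $h$ is diagonal with a quadratic phase on $\mathbb F_p^r$, the bound \eqref{eq:main} is Warning's second theorem for one quadratic equation \cite{Warning}. To our knowledge the general bound is new, both for orbifolds and for the Weil representation.

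Section \ref{sec:setup} turns the problem into one about finite matrices. Section \ref{sec:pk} treats prime powers, and Section \ref{sec:N} proves \eqref{eq:main} for all $N$. Section \ref{sec:cox} constructs the extremal models. Section \ref{sec:app} deals with twists of prime order and with non-cyclic groups, and Section \ref{sec:sum} summarizes the results.

\section{Setup}
\label{sec:setup}

We write $\e(x)=e^{2\pi ix}$. Since \eqref{eq:main} is trivial for $d=0$, we assume $d\ne0$ throughout.

\subsection{Magnetized $T^{2n}/\Z_N$ model}

Let $T^{2n}=\R^{2n}/\Lambda$ be a flat torus. The indices do not change under invariant deformations of the gauge field, so we take the flux to be constant. Then $F=2\pi E$, where $E$ is an alternating form which is integral on $\Lambda$, and $d=|\mathrm{Pf}\,E|$. In the gauge $A=\pi E(x,dx)$, the magnetic translations
\begin{align}
 (W_v\Psi)(x)=e^{i\pi E(v,x)}\Psi(x-v),\qquad W_vW_{v'}=e^{i\pi E(v,v')}W_{v+v'},
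 \label{eq:W}
\end{align}
commute with $\slashed D$. The boundary conditions are $W_\xi\Psi=\chi(\xi)\Psi$ for $\xi\in\Lambda$, where
$\chi(\xi+\xi')=(-1)^{E(\xi,\xi')}\chi(\xi)\chi(\xi')$. The choice of $\chi$ is the choice of Scherk-Schwarz (SS) phases.

In an orthonormal frame in which $E$ is block diagonal, $(i\slashed D)^2$ is a sum of $n$ Landau Hamiltonians with Pauli terms. A zero mode must have a definite spin in each of the $n$ planes. Hence all zero modes have the same chirality, and they form a space $\mathcal H$ of dimension $d$.

The operator $W_v$ preserves the boundary conditions when $v$ lies in $\Lambda^\perp=\{v\mid E(v,\Lambda)\subset\Z\}$. The group $K=\Lambda^\perp/\Lambda$ has order $d^2$ and carries the nondegenerate alternating pairing $\langle v,v'\rangle=E(v,v')\bmod\Z$. Choosing representatives, we get unitary operators on $\mathcal H$ with
\begin{align}
 W_vW_{v'}\propto W_{v+v'},\qquad W_vW_{v'}=\e(\langle v,v'\rangle)W_{v'}W_v\qquad(v,v'\in K).
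 \label{eq:heis}
\end{align}

The twist is an orientation-preserving isometry $x\mapsto gx+a$ with a unitary lift $h$ to the spinors which commutes with $\slashed D$ and with the chirality $\bar\gamma$, and satisfies $h^N=1$. Let $U$ be its restriction to $\mathcal H$. Both $hW_vh^{-1}$ and $W_{gv}$ lift the same translation and preserve the gauge field, so they differ by a constant phase:
\begin{align}
 UW_vU^{-1}\propto W_{gv}.
 \label{eq:cliff}
\end{align}
We have $L(h^l)=\pm\tr U^l$ with a common sign, and $|\ind(c)|$ is the multiplicity of the eigenvalue $\e(c/N)$ of $U$.

\subsection{Lefschetz number}

Only \eqref{eq:heis} and \eqref{eq:cliff} enter the proof of \eqref{eq:main}. We therefore allow any finite Abelian group $K$ with a nondegenerate alternating pairing into $\Q/\Z$, represented as in \eqref{eq:heis} in dimension $d=\sqrt{|K|}$. A unitary $U$ obeying \eqref{eq:cliff} for an automorphism $g$ of $K$ is called a \emph{Clifford operator}. The automorphism $g$ then preserves the pairing.

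By \eqref{eq:heis}, $\tr W_v=0$ for $v\ne0$, so the $W_v$ form a basis of the $d\times d$ matrices. Put $K^g=\ker(1-g)$ and $I=(1-g)K$. These subgroups are the orthogonal complements of each other. For $v\in K^g$ we have $UW_vU^{-1}=\eta(v)W_v$, where $\eta$ is a character of $K^g$. The trace of conjugation by $U$, computed in the basis $W_v$, gives the known formula \cite{Howe,Isaacs,Prasad}
\begin{align}
 |\tr U|^2=\sum_{v\in K^g}\eta(v)=
 \begin{cases}|K^g|=d^2/|I| & (\eta=1),\\ 0&(\eta\neq1).\end{cases}
 \label{eq:howe}
\end{align}
If $\eta=1$, then $U$ commutes with $W_v$ for all $v\in K^g$. Therefore
\begin{align}
 \tr U\neq0\quad\Longrightarrow\quad U\in\mathrm{span}\{W_v\mid v\in I\}.
 \label{eq:span}
\end{align}

Powers and tensor products of Clifford operators are Clifford operators. Conversely, suppose that $K=K_1\oplus K_2$ is orthogonal and $g$-invariant. The $W_v$ with $v\in K_i$ span a $*$-algebra with trivial center, that is, a full matrix algebra. These two algebras commute and are normalized by $U$. Hence $U=U_1\otimes U_2$ with Clifford operators $U_i$. If $U^N=1$, their phases can be chosen so that $U_i^N=1$.

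\subsection{Spectral law}

For $U$ of finite order, we define its \emph{law} to be the probability measure
\begin{align}
 \mu_U(x)=\frac1d\dim\ker\bigl(U-\e(x)\bigr),\qquad x\in\Q/\Z.
\end{align}
Let $C_m\subset\Q/\Z$ be the subgroup of order $m$. Our goal is
\begin{align}
 U^N=1,\quad\mu_U(x)>0\quad\Longrightarrow\quad\mu_U(x)\ge N^{-2}.
 \label{eq:goal}
\end{align}
The law of a tensor product is the convolution of the laws. The law of $U^m$ is the image $m_*\mu_U$ under multiplication by $m$, so that $m_*\mu(mx)=\mu(x+C_m)$.

We write $\delta_0$ for the unit mass at $0$, and $\nu^*=\nu-\nu(0)\delta_0$ for any measure $\nu$. The uniform probability measures on $C_m$ and on $C_m\setminus\{0\}$ are denoted by $u_m$ and $\pi_m$.

\section{$T^{2n}/\Z_{p^k}$}
\label{sec:pk}

We first assume that both $d$ and the order of $U$ are powers of a prime $p$. The law of such an operator is called \emph{$p$-primary}. This class is closed under convolution and under $m_*$. It contains the unit masses at points of $p$-power order. It also contains $u_{p^a}$, which is the law of the clock matrix of size $p^a$.

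Let $\mu$ be $p$-primary and let $\mu(y+C_p)>0$. We call
\begin{align}
 \phi(c)=\frac{\mu(y+c/p)}{\mu(y+C_p)},\qquad c\in\Z/p\Z,
\end{align}
the \emph{digit law} of $\mu$ at $y$. We will show that $\phi$ is uniform or has one of the forms
\begin{align}
 \phi(c)=\frac1p\Bigl[1\pm\frac{p\,\delta_{c,c_0}-1}{b}\Bigr],\qquad
 \phi(c)=\frac1p\Bigl[1\pm\frac1b\leg{c-c_0}\Bigr],
 \label{eq:digit}
\end{align}
where $b$ is a positive \emph{integer}. The second form contains the Legendre symbol and occurs only for odd $p$.

\subsection{Traces}
\label{sec:traces}

Put $G=\sum_c\bigl(\frac cp\bigr)\e(c/p)$ for odd $p$, and $G=1+i$ for $p=2$. If $\tr U\ne0$ and $|K^g|=p^s$, then
\begin{align}
 \tr U=\pm\zeta\,G^s,
 \label{eq:gauss}
\end{align}
where $\zeta$ is a root of unity of $p$-power order. Indeed, $\tr U$ and $G^s$ are integers of a cyclotomic field of $p$-power conductor, and both satisfy $z\bar z=p^s$. This field has a single prime above $p$, so their ratio is a unit. All conjugates of the ratio have modulus one, and Kronecker's theorem makes it a root of unity.

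Multiplying $U$ by $\e(-y)$, we may assume $y=0$. Let $U^{p^k}=1$ with $k\ge1$. For $0\le j\le k$, put
\begin{align}
 U_j=U^{p^{k-j}},\quad g_j=g^{p^{k-j}},\quad I_j=(1-g_j)K,\quad|I_j|=p^{r_j},\quad D_j=p^j\mu_{U_j}(0).
\end{align}
The groups $I_j$ increase with $j$. We have $D_0=1$, and $D_j>0$ for $j<k$. For $j\ge1$, Fourier inversion gives
\begin{align}
 p^j\mu_{U_j}(c/p)=D_{j-1}+\Delta_j(c),\qquad
 \Delta_j(c)=\frac1d\sum_{a\bmod p^j,\ p\nmid a}\e(-ac/p)\tr U_j^a.
 \label{eq:Delta}
\end{align}
In particular, $D_j=D_{j-1}+\Delta_j(0)$ and $\phi(c)=\frac1p[1+\Delta_k(c)/D_{k-1}]$.

The number $\Delta_j(c)$ is the field trace of $\e(-c/p)\tr U_j/d$ from $\Q(\e(p^{-j}))$ to $\Q$. Suppose $\tr U_j\neq0$. By \eqref{eq:howe} and \eqref{eq:gauss}, $\tr U_j/d$ has the form $\pm\zeta p^{-r_j/2}$ for even $r_j$, and $\pm\zeta Gp^{-(r_j+1)/2}$ for odd $r_j$. For odd $p$, the field trace vanishes unless $\zeta=\e(c_0/p)$ for some $c_0$. In that case
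\begin{align}
 \Delta_j(c)=\pm\varepsilon_j\,(p\,\delta_{c,c_0}-1)\quad\text{or}\quad\pm\varepsilon_j\leg{c-c_0},
 \qquad\varepsilon_j=p^{\,j-1-\lfloor r_j/2\rfloor},
 \label{eq:eps}
\end{align}
for even and odd $r_j$ respectively. For $p=2$, the averages of $\zeta$ and of $\zeta(1+i)$ over their conjugates lie in $\{0,\pm1\}$. So $\Delta_j$ vanishes or has the first form in \eqref{eq:eps}, where we now define $\varepsilon_j=2^{\,j-1-\lceil r_j/2\rceil}$.

This proves \eqref{eq:digit} with $b=D_{k-1}/\varepsilon_k$, except for the integrality of $b$.

\subsection{Integrality}

Assume that $\Delta_k$ is not identically zero. We use three facts.

\paragraph{(a)} \emph{If $\Delta_j\not\equiv0$, then $D_{j-1}\ge\varepsilon_j$.}

Some value of $\Delta_j$ is at most $-\varepsilon_j$, while $D_{j-1}+\Delta_j(c)\ge0$ by \eqref{eq:Delta}.

\paragraph{(b)} \emph{If $j<k$, $I_j$ is cyclic and $\tr U_j\ne0$, then $D_j=p^a$ or $2p^a$ for some $a\in\Z$.}

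Let $v$ generate $I_j$, and choose $v'$ such that $\langle v,v'\rangle$ has order $|I_j|$. Then $W_v$ has $|I_j|$ eigenspaces $\mathcal H_t$ of equal dimension, labelled by $t\bmod|I_j|$ so that $W_{v'}\mathcal H_t=\mathcal H_{t+1}$. By \eqref{eq:span}, $U_j$ acts on $\mathcal H_t$ as a scalar $\e(q(t))$. Since $D_j>0$, we can arrange that $q(0)=0$.

The commutator $W_{v'}^{-1}U_jW_{v'}U_j^{-1}$ is proportional to a power of $W_v$, so $q(t+1)-q(t)$ is affine in $t$ modulo $\Z$. We may thus take $q(t)=t(\alpha t+\beta)$ with rational $\alpha,\beta$, and $\e(q(t))=1$ is equivalent to $|t|_p\,|\alpha t+\beta|_p\le1$. A $p$-adic inequality $|t|_p|t-t_0|_p\le R$ defines one ball if $|t_0|_p^2\le R$, and two disjoint balls of equal radius otherwise. Hence the integer solutions form one or two residue classes modulo a power of $p$. This is also true if $\alpha=0$, and (b) follows.

\paragraph{(c)} \emph{If $I_j$ is not cyclic, then $\varepsilon_j\le\varepsilon_{j-1}$.}

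Write $I=I_j$, $r=r_j$ and $t=1-g_j$. The ideal $\mathfrak m=(p,t)$ of $\Z[t]$ acts nilpotently on $I$. We have $I_{j-1}=\Phi I$, where $\Phi=1+g_j+\dots+g_j^{p-1}\in\mathfrak m$. Hence $r>r_{j-1}$, and the claim is clear if $r\ge r_{j-1}+2$. In the remaining case, $\Phi I=\mathfrak mI$ has index $p$ in $I$.

For odd $p$, we have $\Phi\equiv p\bmod\mathfrak m^2$. Nakayama's lemma gives $pI=\mathfrak mI$, so $I$ is cyclic, contrary to the assumption.

For $p=2$, the groups $\mathfrak m^aI=\Phi^aI$ form a chain with $r$ successive quotients of order two. Since $I$ is not cyclic, $2I\ne\mathfrak mI$. Nakayama's lemma then gives $2I\subset\mathfrak m^2I$ and $tI=\mathfrak mI$. It also shows that $I$ is generated over $\Z[t]$ by one element $tv$, and consequently
\begin{align}
 K=\Z v+I+K^{g_j}.
\end{align}
The element $v'=t^rv$ has order two and lies in $I\cap K^{g_j}$. It is orthogonal to $K^{g_j}+I$, so nondegeneracy requires $\langle v,v'\rangle\ne0$. The adjoint of $t$ is $-g_j^{-1}t$. If $r=2a$ were even, we would get the contradiction
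\begin{align}
 0=\langle t^av,t^av\rangle=\langle v,(-g_j^{-1})^av'\rangle=\langle v,v'\rangle.
\end{align}
So $r$ is odd, and $\varepsilon_j=\varepsilon_{j-1}$. This proves (c).

\medskip
Now let $j_0\le k-1$ be the largest index for which $I_{j_0}$ is cyclic and $\tr U_{j_0}\ne0$. It exists because $0$ has these properties. Let $i>j_0$ be the first index with $\Delta_i\not\equiv0$. By (a) and (b), $D_{i-1}=D_{j_0}$ is an integer multiple of $\varepsilon_i$. If $i=k$, we are done. If $i<k$, then $I_i$ is not cyclic, and neither is any later $I_j$. By (c), each of $\varepsilon_i,\dots,\varepsilon_{k-1}$ is a multiple of $\varepsilon_k$. Therefore
\begin{align}
 D_{k-1}=D_{i-1}+\Delta_i(0)+\dots+\Delta_{k-1}(0)\in\varepsilon_k\Z,
\end{align}
which completes the proof of \eqref{eq:digit}.

\subsection{Lower bounds}

From \eqref{eq:digit} and $\phi\ge0$, we read off the following properties of a digit law.
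\begin{itemize}
 \item[(D1)] Its nonzero values are at least $p^{-2}$. If it vanishes somewhere, they are at least $p^{-1}$.
 \item[(D2)] For each $c$, the mass $1-\phi(c)$ is zero or at least $1/4$.
 \item[(D3)] Suppose that $p$ is odd, $y=0$ and $(\tr U)^2\in\Q$. Then its nonzero values at $c\ne0$ are at least $1/(2p)$.
\end{itemize}
The only positive values below $1/p$ are $(b-1)/(pb)$ at points $c\ne c_0$, with $b\ge2$, and $(b-p+1)/(pb)$ at $c_0$, with $b\ge p$. Zeros occur only when the corresponding numerator vanishes. This gives (D1). A value above $2/3$ has the form $(b+p-1)/(pb)$, which is $1$ or at most $3/4$. This gives (D2). The hypothesis of (D3) forces $\zeta=1$ in \eqref{eq:gauss}, so $c_0=0$.

Applying (D1) to $\mu$, $p_*\mu$, $p^2_*\mu,\dots$, we find that a $p$-primary law on $C_{p^k}$ satisfies
\begin{align}
 \mu(y+C_{p^a})=0\qquad\text{or}\qquad\mu(y+C_{p^a})\ge p^{2a-2k}\qquad(0\le a\le k).
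 \label{eq:pk}
\end{align}

\section{$T^{2n}/\Z_N$}
\label{sec:N}

For general $d$ and $N$, the law of $U$ is not a product over the primes dividing $N$, so \eqref{eq:pk} is not sufficient. We first determine how the primes are coupled, and then remove the coupling by induction on $N$.

\subsection{Decomposition of the twist}
\label{sec:dec}

On the $\ell$-primary part of $K$, where $\ell$ is a prime, let $g'$ be the part of $g$ whose order is prime to $\ell$. The cyclotomic polynomials $\Phi_M$ with $\ell\nmid M$ are pairwise coprime modulo $\ell$, and each is self-reciprocal up to sign. We thus have an orthogonal, $g$-invariant decomposition
\begin{align}
 K=\bigoplus_\ell\ \bigoplus_{M\mid N,\ \ell\nmid M}K_{\ell,M},\qquad K_{\ell,M}=\ker\Phi_M(g').
\end{align}
Accordingly $U$ is a tensor product of Clifford operators of order dividing $N$.

Consider the factor belonging to $K_{\ell,M}$, and let $d'$ be its dimension. We write it as $XY$, where $X$ and $Y$ are powers of it, $X$ has $\ell$-power order and $Y$ has order prime to $\ell$. Conjugation by $Y^M$ multiplies the $W_v$ by a character of the $\ell$-group $K_{\ell,M}$. This character has order prime to $\ell$, so it is trivial and $Y^M$ is a scalar. Dividing $Y$ by one of its eigenvalues, we may assume $Y^M=1$. This only translates the law by an element of $C_N$. If $M=1$, the law is now $\ell$-primary.

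Let $M\ge2$. For $0<b<M$, the automorphism belonging to $X^aY^b$ fixes only $0$, so $|\tr X^aY^b|=1$ by \eqref{eq:howe}. For $z\in C_M$, let $f_z(y)$ be the multiplicity of the joint eigenvalue $(\e(y),\e(z))$ of $(X,Y)$. Summing over unordered pairs, Parseval's identity gives
\begin{align}
 \sum_{\{z,z'\}}\|f_z-f_{z'}\|^2=\sum_{b=1}^{M-1}\Bigl\|\sum_z\e(bz)f_z\Bigr\|^2=M-1.
\end{align}
Among $M$ integer vectors which are not all equal, at least $M-1$ pairs are unequal, with equality only if all but one coincide. Hence $M-1$ of the $f_z$ equal one function $f$, and the remaining one differs from $f$ by $\epsilon=\pm1$ at a single point. After another translation, the laws of $XY$ and $X$ are
\begin{align}
 \beta=\frac1{d'}\bigl(Mf*u_M+\epsilon\,\delta_0\bigr),\qquad
 \nu=\frac1{d'}\bigl(Mf+\epsilon\,\delta_0\bigr).
 \label{eq:block}
\end{align}

The $\ell$-primary law $\nu$ has a further symmetry. Equation \eqref{eq:block} gives $\tr X^a\equiv\epsilon\bmod M$ in the ring of algebraic integers. By \eqref{eq:gauss}, a Galois conjugation multiplies $\tr X^a$ by a root of unity, which must then be congruent to $1$ modulo $M$. Such a root of unity is $1$ if $M\ge3$, and $\pm1$ if $M=2$. In the latter case $\ell$ is odd.

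We call an $\ell$-primary law \emph{radial} if its Fourier coefficients are rational. Its value at $y$ then depends only on the order of $y$. We call it \emph{symmetric} if it is radial, or if $\ell$ is odd and its Fourier coefficients have rational squares. Thus $\nu$ is symmetric, and it is radial for $M\ge3$. A symmetric law is invariant under multiplication by integers congruent to $1$ modulo $\ell$, because for odd $\ell$ these are squares modulo every power of $\ell$. In particular,
\begin{align}
 \nu(y+z)=\nu(y)\qquad(y\notin C_\ell,\ z\in C_\ell).
 \label{eq:smooth}
\end{align}

\subsection{The inductive statement}

The induction needs a larger class of measures. We consider three types of factors, all supported on $C_N$.
\begin{itemize}
 \item[I.] An $\ell$-primary law, for some prime $\ell$.
 \item[II.] A probability measure $\beta$ of the form \eqref{eq:block}. Here $M\ge2$ divides $N$ and is prime to $\ell$, the function $f$ has non-negative integer values, $\epsilon=\pm1$, $d'$ is the normalization, and $\nu$ is a symmetric $\ell$-primary law.
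 \item[III.] A measure $\lambda\nu^*$, where $\nu$ is a symmetric $\ell$-primary law, $\lambda\ge2$, and $\lambda\nu^*(C)\ge\nu(C)$ for every finite subgroup $C$ with $\nu^*(C)>0$.
\end{itemize}
The measure $\pi_M$ is of type II, with $f=\nu=\delta_0$ and $\epsilon=-1$. In type III, the value $\lambda=2$ is allowed if $\nu(0)$ does not exceed any nonzero value of $\nu^*$. The value $\lambda=4$ is always allowed. To see this, apply (D2) to $(\ell^{t-1})_*\nu$, where $\ell^t$ is the largest order of a point of $C$ in the support of $\nu$.

A convolution of such factors is called \emph{admissible} if, for each $\ell$, at most one of the laws $\nu$ in its factors of types II and III is not radial. By Section \ref{sec:dec}, the law of $U$ is admissible, since a translation is a convolution of factors of type I. So \eqref{eq:goal} follows from
\begin{align}
 \mu\text{ admissible on }C_N,\quad\mu(x)>0\quad\Longrightarrow\quad\mu(x)\ge N^{-2}.
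 \label{eq:ind}
\end{align}
This is trivial for $N=1$. We assume it for the proper divisors of $N$, and fix $\mu$ and $x$ with $\mu(x)>0$.

For $m\mid N$, the map $m_*$ sends factors of types I and II to factors of types I or II on $C_{N/m}$, with $M$ replaced by $M/\gcd(M,m)$. It preserves radial laws. It sends $\lambda\nu^*$ to the type III factor $\lambda(m_*\nu)^*$ if $\nu^*(C_m)=0$. If $\nu^*(C_m)>0$, it sends $\lambda\nu^*$ to a measure which dominates the type I factor $m_*\nu$ and has the same support.

This gives a \emph{reduction rule}. Write $\mu=\mu'*\alpha$, where $\alpha$ is one of the factors. Suppose that there are a divisor $m\ge2$ of $N$ and a $C_m$-invariant measure $\alpha'$, with $0\le\alpha'\le\alpha$, such that
\begin{align}
 (\mu'*\alpha')(x)>0,\qquad m_*\alpha'=\theta\,\alpha'',\qquad\theta\ge\tfrac12.
 \label{eq:rule}
\end{align}
Here $\alpha''$ is a factor on $C_{N/m}$ which involves a non-radial $\nu$ in type II or III only if $\alpha$ does, for the same prime. The induction hypothesis then yields
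\begin{align}
 \mu(x)\ge(\mu'*\alpha')(x)=\frac\theta m\,(m_*\mu'*\alpha'')(mx)\ge\frac1{2m}\cdot\frac{m^2}{N^2}\ge\frac1{N^2}.
\end{align}
We may therefore assume, at each of the following steps, that the rule does not apply.

\subsection{Separation of the primes}

\paragraph{Step 1.}
Let $\alpha=\beta$ be of type II. If $f(0)$ and $f(0)+\epsilon$ are both positive, then $\beta$ dominates $\alpha'=\frac12\nu*u_M$ and has the same support. The rule applies with $m=M$ and $\alpha''=M_*\nu$.

Otherwise $(f(0),\epsilon)$ is $(0,1)$ or $(1,-1)$, and
\begin{align}
 \beta=\nu^**u_M+\nu(0)\,\sigma,\qquad\sigma=\delta_0\ \text{ or }\ \pi_M.
\end{align}
Here $\nu(0)<M/d'$, while the nonzero values of $\nu^*$ are at least $M/d'$. If $\alpha'=\nu^**u_M$ contributes to $\mu(x)$, the rule applies with $m=M$ and $\alpha''=2(M_*\nu)^*$. If it does not, then $(\mu'*\nu^**\sigma)(x)=0$ as well, and so $\mu(x)=(\mu'*\nu*\sigma)(x)$. We can then replace $\beta$ by the two factors $\nu$ and $\sigma$. After doing this for each factor of type II, all such factors have the form $\pi_M$.

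\paragraph{Step 2.}
Let $\alpha=\pi_M$, where $M$ is not a prime power. Choose $z\in C_M\setminus\{0\}$ with $\mu'(x-z)>0$, and a prime $p$ for which the $p$-primary component of $z$ is nonzero. Write $M=p^am$ with $p\nmid m$. The rule applies with $\alpha'=u_{p^a}^**u_m$ and $\alpha''=2u_{p^a}^*$.

So every remaining $M$ is a prime power. We call a factor \emph{special at $p$} if it is of type III with $\ell=p$, or if it is
\begin{align}
 \pi_{p^a}=\frac{p^a}{p^a-1}\,u_{p^a}^*.
 \label{eq:pi}
\end{align}

\paragraph{Step 3.}
Let $\alpha$ be special at $p$, and let $\alpha'$ be its restriction to the complement of $C_p$. By \eqref{eq:smooth}, $\alpha'$ is $C_p$-invariant. If it is nonzero, then in the two cases
\begin{align}
 p_*\alpha'=\frac\lambda4\cdot4(p_*\nu)^*,\qquad
 p_*\alpha'=\frac{p^a-p}{p^a-1}\,\pi_{p^{a-1}}\quad(a\ge2).
\end{align}
Both have $\theta\ge1/2$, so the rule applies if $\alpha'$ contributes to $\mu(x)$. We are left with the following situation.
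\begin{itemize}
 \item[$(\star)$] Whenever $x$ is written as a sum of points in the supports of the factors, each factor which is special at $p$ supplies a point of $C_p\setminus\{0\}$.
\end{itemize}

\subsection{The estimate at one prime}

Every factor is now supported on a group of prime-power order. Hence $\mu(x)=\prod_p\mu_p(x_p)$, where $x_p$ is the $p$-primary component of $x$ and $\mu_p$ is the convolution of the factors at $p$. Fix $p$, put $y=x_p$, and let $p^k$ be the exact power of $p$ in $N$. It remains to show that $\mu_p(y)\ge p^{-2k}$.

Let $\nu_0$ be the convolution of the type I factors at $p$. Write the special factors, including those of the form \eqref{eq:pi}, as $\lambda_i\nu_i^*$ for $1\le i\le s$. If $s=0$, we use \eqref{eq:pk}. Otherwise, consider the $p$-primary law $\tilde\nu=\nu_0*\nu_1*\dots*\nu_s$.

Suppose that $y_0+\dots+y_s\in y+C_p$ and $\nu_i(y_i)>0$ for all $i$. We claim that $y_1,\dots,y_s\in C_p$. Indeed, assume $y_j\notin C_p$ for some $j\ge1$. Replace each vanishing $y_i$ with $i\ge1$ by a point of $C_p\setminus\{0\}$ in the support of $\nu_i$, which exists by $(\star)$. Then shift $y_j$ by an element of $C_p$ so that the sum is exactly $y$. By \eqref{eq:smooth}, the shifted point is still in the support, and this contradicts $(\star)$.

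It follows that $\tilde\nu(y+C_p)=\nu_0(y+C_p)\prod_{i\ge1}\nu_i(C_p)$. Let $\phi_0$ be the digit law of $\nu_0$ at $y$, and let $\phi_i$ be that of $\nu_i$ at $0$. Identifying $C_p$ with $\Z/p\Z$, we obtain
\begin{align}
 \mu_p(y)=\tilde\nu(y+C_p)\;\bigl(\phi_0*\lambda_1\phi_1^**\dots*\lambda_s\phi_s^*\bigr)(0).
 \label{eq:last}
\end{align}
The first factor is at least $p^{2-2k}$ by \eqref{eq:pk}.

For radial $\nu_i$, the measure $\lambda_i\phi_i^*$ is a multiple of $\pi_p$. The multiplier is at least $1$, except for $\pi_{p^a}$ with $a\ge2$, where it is at least $1/2$. There is at most one such exceptional factor, since with two of them we could add $\pm p^{-2}$ to their points and violate $(\star)$. If there is one, then $\tilde\nu$ is $C_{p^2}$-invariant, and \eqref{eq:pk} gives $\tilde\nu(y+C_p)=p^{-1}\tilde\nu(y+C_{p^2})\ge p^{3-2k}$. This compensates for the factor $1/2$. In all cases,
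\begin{align}
 \mu_p(y)\ge p^{2-2k}\,(\psi*\underbrace{\pi_p*\dots*\pi_p}_{r})(0)>0
 \label{eq:psi}
\end{align}
for some $r\ge0$. Here $\psi=\phi_0$ if $\nu_1,\dots,\nu_s$ are all radial, and $\psi=\phi_0*\lambda_1\phi_1^*$ if one of them, say $\nu_1$, is not.

The measure $\psi$ has three properties. Its total mass is at least $1$, its nonzero values are at least $p^{-2}$, and its mass off any single point is zero or at least $(p-1)/p^2$. For $\psi=\phi_0$, these follow from (D1) and (D2), since $1/4\ge(p-1)/p^2$. In the other case, $\lambda_1\phi_1^*$ has total mass at least $1$, and its nonzero values are at least $1/p$ by (D3). The first property is then clear, and the second follows from the two parts of (D1). For the third, if $\phi_0$ is a unit mass, then a nonzero mass off a point is at least $1/p$. If it is not, then $\phi_0$ has mass at least $1/4$ off every point, and so does $\psi$.

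We can now bound the convolution in \eqref{eq:psi} from below by $p^{-2}$. For $r=0$, this is the second property. The same applies to any $r$ when $p=2$, because $\pi_2$ is a unit mass. For $r=1$, it is the third property. For $r\ge2$ and odd $p$, it follows from the first property and the pointwise inequality $\pi_p*\pi_p\ge(p-2)/(p-1)^2\ge p^{-2}$.

Thus $\mu_p(y)\ge p^{-2k}$. This proves \eqref{eq:ind}, and with it the bound \eqref{eq:main}.

\section{Coxeter Orbifold Model}
\label{sec:cox}

We now construct models in which \eqref{eq:main} is an equality. Let $V=\{x\in\R^N\mid\sum_ix_i=0\}$, and let $Q\subset P\subset V$ be the root and weight lattices of $A_{N-1}$. The Coxeter element $g$ permutes the coordinates cyclically, and $(g^{\pm1}-1)P=Q$. The first fundamental weight $\varpi$ has order $N$ in $P/Q$ and satisfies $\varpi\cdot\varpi=1-1/N$.

On $V^r\oplus V^r$, with $g$ acting on every copy of $V$, we take the invariant data
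\begin{align}
 \Lambda_0=Q^r\oplus P^r,\qquad E\bigl((x,y),(x',y')\bigr)=x\cdot y'-y\cdot x',\qquad\chi(x,y)=(-1)^{x\cdot y}.
\end{align}
The form $E$ is unimodular on $\Lambda_0$, so there is a single zero mode $\Psi_0$. We fix the phase of the lift by $h\Psi_0=\Psi_0$. Then $h^N=1$ and $hW_vh^{-1}=W_{gv}$.

Let $B$ be an integer $r\times r$ matrix. For $a\in\Z^r$, define $v_a=(x,y)$ by
\begin{align}
 x_i=a_i\,\varpi,\qquad y_i=(Ba)_i\,(g^{-1}-1)^{-1}\varpi\qquad(i=1,\dots,r).
\end{align}
Then $\xi=(g-1)v_a$ lies in $\Lambda_0$, and $v_a\in\Lambda_0$ exactly when $a\equiv0\bmod N$. Let $\Lambda$ consist of the vectors of $\Lambda_0$ which pair integrally with all $v_a$ under $E$. It is $g$-invariant and has index $N^r$, so the corresponding torus has $d=N^r$.

The spinors $W_{v_a}\Psi_0$, for $a\bmod N$, are zero modes on this torus. They have different eigenvalues under the magnetic translations by $\Lambda_0$, so they form a basis. By \eqref{eq:W},
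\begin{align}
 hW_{v_a}\Psi_0=W_{v_a+\xi}\Psi_0=e^{-i\pi E(v_a,\xi)}\chi(\xi)\,W_{v_a}\Psi_0.
\end{align}
Since $E(v_a,\xi)+(g-1)x\cdot(g-1)y=-2\,y\cdot(g-1)x$, the eigenvalue is
\begin{align}
 \e\bigl(y\cdot(g-1)x\bigr)=\e\bigl({}^taBa\;\varpi\cdot\varpi\bigr)=\e\bigl(-{}^taBa/N\bigr).
\end{align}
So $|\ind(0)|$ is the number of zeros of the quadratic form ${}^taBa$ modulo $N$.

For each prime $p\mid N$, choose an integral binary quadratic form $q_p$ with no nontrivial zero modulo $p$. Take $r=4$. By the Chinese remainder theorem, we can choose $B$ so that
\begin{align}
 {}^taBa\equiv q_p(a_1,a_2)+p\,q_p(a_3,a_4)\pmod{p^k}
\end{align}
for each exact prime power divisor $p^k$ of $N$. The $p$-adic valuation of $q_p(a_1,a_2)$ is twice the smaller of the valuations of $a_1$ and $a_2$. The two terms thus have valuations of different parity and cannot cancel. The form vanishes modulo $p^k$ exactly when $p^{\lceil k/2\rceil}$ divides $a_1,a_2$ and $p^{\lfloor k/2\rfloor}$ divides $a_3,a_4$. This happens for a fraction $p^{-2k}$ of all $a$. We obtain an orbifold $T^{8(N-1)}/\Z_N$ with
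\begin{align}
 d=N^4,\qquad|\ind(0)|=N^2=d/N^2.
\end{align}

If $N$ is squarefree, we can instead take $r=2$ and ${}^taBa\equiv q_p(a_1,a_2)\bmod p$. Then $d=N^2$ and $|\ind(0)|=1$. The product with an untwisted $T^2$ carrying $m$ units of flux has $d=mN^2$ and exactly $m$ generations.

For $N=2,3$, six dimensions are enough. The indices on $T^2/\Z_2$ with four units of flux can be $(3,1)$, and those on $T^2/\Z_3$ with three units can be $(2,1,0)$ \cite{AT}. Two copies of the latter torus with the diagonal twist give $(4,4,1)$. An untwisted $T^2$ with three units of flux then produces three generations at $d=12$ and $d=27$, respectively.

\section{Further Consequences}
\label{sec:app}

\subsection{$T^{2n}/\Z_p$}

Let $N=p$ be prime and put $\kappa=|K^g|$. In Section \ref{sec:dec}, a factor with $\ell\ne p$ has $X=1$ and $M\in\{1,p\}$. Up to a $p$-th root of unity, its trace is $\sqrt{|K_{\ell,1}|}$ for $M=1$ and $\pm1$ for $M=p$. The factor with $\ell=p$ is described by \eqref{eq:gauss}. Hence either $L(h)=0$ and all sectors contain $d/p$ modes, or the computation of Section \ref{sec:traces} gives
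\begin{align}
 |\ind(c)|=
 \begin{cases}
  \dfrac{d\pm\sqrt\kappa\,(p\,\delta_{c,c_0}-1)}{p}&\text{if $\kappa$ is a square},\\[3mm]
  \dfrac dp\pm\sqrt{\dfrac\kappa p}\,\Bigl(\dfrac{c-c_0}{p}\Bigr)&\text{if $\kappa/p$ is a square}.
 \end{cases}
 \label{eq:prime}
\end{align}
For $p=2$ the trace is an integer, so only the first case occurs. Up to the sign and the shift $c_0$, this evaluates the nonvanishing fixed point sums for $T^4/\Z_{2,3,5}$, whose integrality was checked by enumeration in \cite{AT}.

\subsection{$T^4/\Z_5$ and $T^6/\Z_7$}

These orbifolds were studied with wave functions in \cite{K4,K6}. Equation \eqref{eq:prime} treats all fluxes and SS phases together. Let $p=5$ or $7$ and $\zeta=\e(1/p)$. Since $\Z[\zeta]$ has class number one, we can take $\Lambda=\Z[\zeta]$ with $g=\zeta$. The different is generated by the imaginary number $(\zeta-\bar\zeta)^{p-2}$, so the invariant fluxes are
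\begin{align}
 E(x,y)=\mathrm{Tr}_{\Q(\zeta)/\Q}\,\frac{\alpha\,x\bar y}{(\zeta-\bar\zeta)^{p-2}},\qquad\alpha\in\Z[\zeta+\bar\zeta].
\end{align}
Then $K\simeq\Z[\zeta]/(\alpha)$. Thus $d$ is the absolute value of the norm of $\alpha$ in the real subfield, and $\kappa=\gcd(d,p)$.

A sector with three modes requires
\begin{align}
 d\in\{3p\pm1,\ 3p\pm(p-1),\ 2p,\ 3p,\ 4p\}.
\end{align}
A prime $\ell\not\equiv0,\pm1\bmod p$ is inert in the real subfield, so its exponent in $d$ is divisible by $(p-1)/2$. Only the following values remain.
\begin{center}
\begin{tabular}{cccl}
\hline
orbifold & $d$ & example of $\alpha$ & $|\ind(c)|$, up to order\\
\hline
$T^4/\Z_5$ & $11$ & $4+\sqrt5$ & $3,2,2,2,2$\\
 & $16$ & $4$ & $3,3,3,3,4$\\
 & $19$ & $1+2\sqrt5$ & $3,4,4,4,4$\\
 & $20$ & $2\sqrt5$ & $3,3,4,5,5$\\
$T^6/\Z_7$ & $27$ & $3$ & $3,4,4,4,4,4,4$\\
\hline
\end{tabular}
\end{center}
All of them occur. The twist permutes the $2^{p-1}$ choices of $\chi$ with values $\pm1$, so it fixes one of them. For this choice the inversion $x\mapsto-x$ is a symmetry commuting with the twist, which gives $\eta(v)=\eta(-v)$ in \eqref{eq:howe}. Since $\kappa$ is odd, $\eta=1$ and $L(h)\ne0$.

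\subsection{$T^{2n}/H$ for a finite group $H$}

Let any finite group $H$ act on the spinors by twists as in Section \ref{sec:setup}. We show that there is a constant $c_H>0$, depending only on $H$, such that the multiplicity $n_\rho$ of each irreducible representation $\rho$ in $\mathcal H$ satisfies
\begin{align}
 n_\rho=0\qquad\text{or}\qquad n_\rho\ge c_H\,d.
 \label{eq:general}
\end{align}

Suppose that a sequence of models has $0<n_\rho/d\to0$ for a fixed $\rho$. For $h\in H$ with linear part $g$, put $I(h)=(1-g)K$ and $\tau(h)=\tr_{\mathcal H}h/d$. On a subsequence, each $|I(h)|$ is constant or tends to infinity. Since $|I(hh')|\le|I(h)|\,|I(h')|$, the elements of the first kind form a subgroup $H_0$. Outside $H_0$ we have $\tau(h)\to0$ by \eqref{eq:howe}.

If $\tau(h)\ne0$, then by \eqref{eq:span} it is the normalized trace of left multiplication by $h$ on the span of the $W_v$ with $v\in I(h)$. It is thus an average of $|I(h)|$ roots of unity of order dividing $|H|$. For $h\in H_0$ there are finitely many such averages, so on a further subsequence $\tau(h)$ does not depend on the model. Then
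\begin{align}
 \frac{n_\rho}d\ \longrightarrow\ \frac1{|H|}\sum_{h\in H_0}\tau(h)\,\overline{\tr\rho(h)}
 =\frac{|H_0|}{|H|}\,\frac{\dim\mathrm{Hom}_{H_0}(\rho,\mathcal H)}{d},
\end{align}
where the right side can be evaluated in any model of the subsequence. It is positive because $\rho$ occurs in $\mathcal H$. This contradiction proves \eqref{eq:general}.

\section{Summary}
\label{sec:sum}

We have shown that every non-empty sector of a magnetized orbifold $T^{2n}/\Z_N$ contains at least a fraction $1/N^2$ of the chiral zero modes of the covering torus. The bound does not depend on the dimension or on the fixed point set, and Coxeter orbifolds attain it for every $N$. A search for three generations can therefore stop at $d=3N^2$.

Three questions are left open. Our extremal models have a dimension which grows with $N$, and in a fixed dimension the largest three-generation flux can be smaller, as it is on $T^4/\Z_5$ and $T^6/\Z_7$. When $N$ is not squarefree, we have not decided whether equality can occur with exactly three generations. Finally, for non-cyclic groups we have proved that the gap exists, but we have not determined the best constant $c_H$.

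\end{document}
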